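\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Free Boundaries of Infinity Laplace Equations]{Sharp Dini Conditions and Optimal Hausdorff Measure Constants for Free Boundaries of Infinity Laplace Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J94; Secondary 35R35, 28A75, 28A78}
\keywords{Infinity Laplacian, free boundary, Dini condition, Hausdorff measure, rectifiability}

\begin{document}

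\begin{abstract}
We study the free boundary of nonnegative viscosity solutions to
\[
\Delta_\infty u=\lambda(x)u_+^m
\]
and to equations with a general absorption term $g(x,u)$. For constant $\lambda$, Chen and Jiang recently proved that the free boundary has locally finite $(n-1)$-dimensional Hausdorff measure. They asked about the optimal constant, variable coefficients and general absorption. We prove that the free boundary is rectifiable and has locally finite measure whenever $\lambda$ is positive and Dini continuous. If the square root of the modulus of continuity satisfies the Dini condition, it is locally covered by $n+1$ Lipschitz graphs. Both conditions are sharp: every concave modulus violating one of them admits a counterexample to the corresponding conclusion. We also find the optimal constants in the measure estimate at small scales. The constant that is uniform over all solutions is the perimeter of the unit half-ball, and the constant for a fixed solution at a fixed point is twice the measure of the unit $(n-1)$-ball.
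\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the size and structure of free boundaries for equations driven by the infinity Laplacian
\[
\Delta_\infty u:=\langle D^2u\,Du,Du\rangle .
\]
Let $\Omega\subset\R^n$ be open, $n\ge2$. The model problem is
\begin{equation}\label{eq:model}
\Delta_\infty u=\lambda(x)u_+^m,\qquad u\ge0\qquad\text{in }\Omega,
\end{equation}
with $\lambda>0$ and $0<m<3$. Solutions may vanish on a part of $\Omega$, called the dead core, and the free boundary is
\[
\Gamma(u):=\partial\{u>0\}\cap\Omega .
\]

Rossi, Teixeira and Urbano \cite{RTU} treated the obstacle problem $m=0$, and Ara\'ujo, Leit\~ao and Teixeira \cite{ALT} treated strong absorption. They showed that solutions leave the dead core at the rate $r^{4/(3-m)}$. It follows that $\Gamma(u)$ is porous and has dimension less than $n$. Diehl and Teymurazyan \cite{DT} extended these results to other reaction terms. Singular absorption was studied in \cite{AS}, and H\'enon-type weights in \cite{BDNS,CJH}.

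The local finiteness of $\HH^{n-1}$ on $\Gamma(u)$ was left open in \cite[Remark~6.3]{ALT}. Chen and Jiang \cite{CJ} recently proved it for constant $\lambda$. They observed that the upper and lower growth estimates hold with the same coefficient, so that a ball in $\{u>0\}$ touches each free boundary point. They deduced that $\Gamma(u)$ is locally covered by finitely many Lipschitz graphs and that
\begin{equation}\label{eq:CJ}
\HH^{n-1}\bigl(\Gamma(u)\cap B_r(z)\bigr)\le C(n)\,r^{n-1}
\qquad\text{for $z\in\Gamma(u)$ and small $r$.}
\end{equation}
In \cite[Section~5]{CJ} they ask for the optimal constant in \eqref{eq:CJ}, for the properties that survive when $\lambda$ is continuous and positive, and for extensions to general reaction terms.

We address these questions for the problem
\begin{equation}\label{eq:main}
\begin{cases}
\Delta_\infty u=g(x,u)&\text{in }\{u>0\},\\
Du=0&\text{on }\Gamma(u),
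\end{cases}
\end{equation}
understood as in Definition~\ref{def:solution}. It contains \eqref{eq:model} and the obstacle problem (Lemma~\ref{lem:fbc}). Throughout, $g:\Omega\times(0,\infty)\to(0,\infty)$ satisfies the following conditions.
\begin{itemize}
\item[(H1)] For each $x$, the function $g(x,\cdot)$ is continuous, and integrable near $0$.
\item[(H2)] For some nondecreasing $\sigma:(0,\infty)\to[0,\infty)$,
\[
g(x,t)\le e^{\sigma(|x-y|)}g(y,t)\qquad\text{for all }x\ne y\text{ and }t>0 .
\]
\end{itemize}
No monotonicity or power growth in $t$ is assumed. If $g=\lambda(x)t^m$ with $\inf\lambda>0$, one can take for $\sigma$ a multiple of the modulus of continuity of $\lambda$. If $g$ does not depend on $x$, one can take $\sigma\equiv0$. We consider the two conditions
\begin{gather}
\int_0^1\frac{\sigma(t)}{t}\,dt<\infty,\label{eq:dini}\\
\int_0^1\frac{\sqrt{\sigma(t)}}{t}\,dt<\infty,\label{eq:sqrtdini}
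\end{gather}
of which the second is the stronger. Let $P(G)$ and $|G|$ denote the perimeter and the volume of $G$, and let $\omega_k$ be the volume of the unit ball of $\R^k$. Set
\[
I(R):=\int_0^R\frac{\sigma(t)}{t}\,dt,
\qquad
K_n:=\omega_{n-1}+\frac n2\,\omega_n .
\]
Thus $K_n$ is the perimeter of the unit half-ball.

\begin{theorem}[Measure and structure of the free boundary]\label{thm:main}
Let $u$ be a solution of \eqref{eq:main}.
\begin{enumerate}
\item[(i)] Assume \eqref{eq:dini}. Then $\Gamma(u)$ is rectifiable, and
\begin{equation}\label{eq:perimeter}
\HH^{n-1}\bigl(\Gamma(u)\cap G\bigr)\le e^{13nI(4R)}\Bigl(P(G)+\frac nR|G|\Bigr)
\end{equation}
for all $R>0$ and all bounded open $G\subset\Omega$ with $\dist(G,\partial\Omega)>2R$. Moreover, for $\eta>0$ and $z\in\Gamma(u)$,
\[
\HH^{n-1}\bigl(\Gamma(u)\cap B_r(z)\bigr)\le(K_n+\eta)\,r^{n-1}\qquad\text{for }0<r<r_0,
\]
where $r_0>0$ depends only on $n$, $\sigma$, $\eta$ and a lower bound for $\dist(z,\partial\Omega)$.
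\item[(ii)] Assume \eqref{eq:sqrtdini}. Then near each $z\in\Gamma(u)$ the free boundary is covered by $n+1$ Lipschitz graphs with Lipschitz constants at most $3n$, and
\[
\limsup_{r\to0^+}\frac{\HH^{n-1}(\Gamma(u)\cap B_r(z))}{r^{n-1}}\le2\omega_{n-1}.
\]
\item[(iii)] For arbitrary $\sigma$, compact subsets of $\Gamma(u)$ have upper Minkowski dimension at most $n-1+13n\,\sigma(0^+)$.
\end{enumerate}
\end{theorem}

Neither integral condition can be weakened, and the linear dependence on $\sigma(0^+)$ in (iii) is the correct one.

\begin{theorem}[Sharpness of the Dini conditions]\label{thm:sharp}
Let $-1<m<3$ and let $\sigma:(0,\infty)\to[0,\infty)$ be nondecreasing and concave. There exist $\lambda:\R^n\to[\frac12,2]$ such that $g=\lambda(x)t^m$ satisfies {\rm(H2)}, and a solution $u$ of \eqref{eq:main} in $\R^n$ with $\Gamma(u)\neq\emptyset$, such that the following hold for every ball $B$ centered on $\Gamma(u)$.
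\begin{enumerate}
\item[(i)] If \eqref{eq:dini} fails, then $\HH^{n-1}(\Gamma(u)\cap B)=\infty$.
\item[(ii)] If \eqref{eq:sqrtdini} fails, then $\Gamma(u)\cap B$ is not contained in any countable union of Lipschitz graphs.
\item[(iii)] The Hausdorff dimension of $\Gamma(u)\cap B$ is at least $n-1+c\min\{\sigma(0^+),1\}$, where $c=c(m)>0$.
\end{enumerate}
If $m>0$, then $u$ is a viscosity solution of \eqref{eq:model} in $\R^n$.
\end{theorem}

In particular, \eqref{eq:CJ} is false for general continuous positive $\lambda$. For $\sigma(t)=|\log t|^{-p}$ near $0$, local finiteness of the measure holds for all solutions exactly when $p>1$, and the Lipschitz covering exactly when $p>2$.

The two constants in Theorem~\ref{thm:main} are optimal already for the equation of \cite{CJ}.

\begin{theorem}[Optimal Hausdorff measure constants]\label{thm:constants}
Let $\lambda>0$ be constant and $0<m<3$. For a viscosity solution $u$ of \eqref{eq:model} and $z\in\Gamma(u)$, put $\Theta_u(z,r):=r^{1-n}\HH^{n-1}(\Gamma(u)\cap B_r(z))$. Then
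\[
\Theta_u(z,r)\le K_n+\frac{C(n)\,r}{\dist(z,\partial\Omega)}
\qquad\text{for }0<r\le\tfrac14\dist(z,\partial\Omega).
\]
For $\Omega=\R^n$, the supremum of $\Theta_u(z,r)$ over all $u,z,r$ equals $K_n$. The maximum of $\limsup_{r\to0^+}\Theta_u(z,r)$ over all $\Omega,u,z$ equals $2\omega_{n-1}$.
\end{theorem}

When $g$ depends on $x$, the growth estimates no longer match and the tangent ball argument of \cite{CJ} is unavailable. We replace the tangent ball by a nested chain of almost tangent balls, one at each dyadic scale. We then remove these balls from $G$, scale by scale, and show that the step at scale $r$ increases the perimeter by a factor of at most $1+C\sigma(2r)$. Condition \eqref{eq:dini} says that the product of these factors converges.

Dini conditions are also critical in the classical obstacle problem; see Blank \cite{Blank}. Here the free boundary can turn by an angle of order $\sqrt{\sigma}$ at each scale. Thus \eqref{eq:dini} plays the role of the square summability of angles familiar from the work of Jones \cite{Jones}.

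\subsection*{Organization of the paper}
Section~2 fixes the notion of solution and collects facts about perimeter. Section~3 contains the growth estimates and the construction of the chains of balls. Section~4 turns these chains into measure estimates and proves Theorems~\ref{thm:main} and~\ref{thm:constants}. Theorem~\ref{thm:sharp} is proved in Section~5. Section~6 discusses extensions and remaining questions.

\section{Preliminary Results}

A test function at a point is a function of class $C^2$ near that point.

\begin{definition}[Solution]\label{def:solution}
A nonnegative $u\in C(\Omega)$ is a solution of \eqref{eq:main} if the following hold.
\begin{enumerate}
\item[(a)] If $u(x)>0$ and a test function $\varphi$ touches $u$ from above (respectively, below) at $x$, then $\Delta_\infty\varphi(x)\ge g(x,u(x))$ (respectively, $\le$).
\item[(b)] If a test function $\varphi$ touches $u$ from below at $z\in\Gamma(u)$, then $D\varphi(z)=0$.
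\end{enumerate}
\end{definition}

\begin{lemma}[The free boundary condition]\label{lem:fbc}
If $u\ge0$ is continuous and $\Delta_\infty u\le b(x)$ in $\Omega$ in the viscosity sense, for some real-valued function $b$, then {\rm(b)} holds.
\end{lemma}

\begin{proof}
Let $\varphi$ and $z$ be as in (b), and let $L>0$. Near $z$ we have $\frac12\varphi+L\varphi^2\le\varphi_+\le u$, with equality at $z$. Hence
\[
\tfrac18\Delta_\infty\varphi(z)+\tfrac L2|D\varphi(z)|^4\le b(z).
\]
Let $L\to\infty$.
\end{proof}

A Lipschitz graph is a set $\{p+\psi(p)e:p\in D\}$, where $|e|=1$, $D\subset e^\perp$ and $\psi$ is Lipschitz. We call a set \emph{rectifiable} if countably many Lipschitz graphs cover it up to an $\HH^{n-1}$-null set. It is \emph{purely unrectifiable} if it meets each Lipschitz graph in an $\HH^{n-1}$-null set.

We write $P(E;\cdot)=|D\chi_E|$ for the perimeter measure of $E$. We use the following standard facts from \cite[Chapter~3]{AFP}: the lower semicontinuity of $P(\cdot\,;O)$ under $L^1$ convergence for open $O$; the inequality
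\begin{equation}\label{eq:submodular}
P(E\cap E')+P(E\cup E')\le P(E)+P(E');
\end{equation}
the isoperimetric and relative isoperimetric inequalities; the coarea and slicing formulas in $BV$; and De Giorgi's theorem that $P(E;\cdot)$ is the restriction of $\HH^{n-1}$ to a rectifiable set.

Part (a) of the next lemma is a comparison of the kind used in the theory of variational mean curvature \cite{BGT}. See \cite{Mennucci} for a closely related bound for unions of equal balls.

\begin{lemma}[Removing a union of balls]\label{lem:remove}
Let $\phi=\dist(\cdot,Y)$ with $\emptyset\ne Y\subset\R^n$, let $E$ be a bounded set of finite perimeter, and let $t>0$.
\begin{enumerate}
\item[(a)] $P(E\cap\{\phi\ge t\})\le P(E)+\frac nt|E\cap\{\phi<t\}|$.
\item[(b)] If $E\subset\{\phi\ge t\}$ and $0<s\le\frac t{2n}$, then $|E\cap\{\phi<t+s\}|\le2sP(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B$ be a ball of radius $t$. Then $P(B)=\frac nt|B|$, and $P(B\setminus E)\ge\frac nt|B\setminus E|$ by the isoperimetric inequality. Taking $E'=\R^n\setminus B$ in \eqref{eq:submodular} gives
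\[
P(E\setminus B)\le P(E)+P(B)-P(B\setminus E)\le P(E)+\frac nt|E\cap B|.
\]
Remove successively the balls centered at the points of a countable dense subset of $Y$, and use lower semicontinuity.

(b) Let $V=|E\cap\{\phi<t+s\}|$ and $w=\chi_E\min\{\phi-t,s\}\in BV(\R^n)$. Since $|D\phi|=1$ almost everywhere in $\{\phi>0\}$, the positive level sets of $\phi$ are null, and the absolutely continuous part of $Dw$ has mass $V$. By the coarea formula and (a),
\[
V\le|Dw|(\R^n)=\int_t^{t+s}P(E\cap\{\phi\ge\rho\})\,d\rho
\le sP(E)+\frac{ns}tV\le sP(E)+\frac V2. \qedhere
\]
\end{proof}

\section{Almost Matching Growth Estimates}

In this section $u$ is a solution of \eqref{eq:main}. Given a continuous $f:(0,\infty)\to(0,\infty)$, integrable near $0$, we set
\[
F(t):=\int_0^tf(s)\,ds,\qquad \Psi(t):=\int_0^t\bigl(4F(s)\bigr)^{-1/4}\,ds\in[0,\infty].
\]
We use repeatedly that $\Delta_\infty\bigl[H(c\pm|x-y|)\bigr]=(H')^2H''$ for $x\ne y$.

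The first lemma adapts the barrier argument of \cite[Theorem~3.1]{CJ}. We slide the barrier instead of using a comparison principle, so $f$ need not be monotone.

\begin{lemma}[Upper growth estimate]\label{lem:upper}
Suppose that $\overline{B_d(y)}\subset\Omega$, that $u>0$ and $\Delta_\infty u\le\Lambda f(u)$ in $B_d(y)$ for some $\Lambda>0$, and that $u(z)=0$ for some $z\in\partial B_d(y)$. Then $\Psi(u(y))\le\Lambda^{1/4}d$. In particular, $\Psi$ is finite.
\end{lemma}

\begin{proof}
Suppose not. By monotone convergence there is $\eps>0$ such that
\[
\Psi_\eps(t):=\int_0^t\bigl(4(\Lambda+\eps)F(s)+\eps\bigr)^{-1/4}ds
\]
satisfies $\Psi_\eps(u(y))>d$. The inverse function $H=\Psi_\eps^{-1}$ satisfies
\[
H'\ge\eps^{1/4},\qquad (H')^2H''=(\Lambda+\eps)f(H)\quad\text{where }H>0.
\]
Let $c$ be the minimum of $\Psi_\eps(u(x))+|x-y|$ over $\overline{B_d(y)}$. If $c<d$, it is attained at some $x_0\in B_d(y)\setminus\{y\}$. Then $H(c-|x-y|)$ touches $u$ from below at $x_0$, which gives the contradiction $(\Lambda+\eps)f(u(x_0))\le\Lambda f(u(x_0))$.

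Hence $c\ge d$, and $u(x)\ge\eps^{1/4}(d-|x-y|)$ in $B_d(y)$. This inequality also holds outside the ball, since $u\ge0$, and it is an equality at $z$. This contradicts Definition~\ref{def:solution}(b).
\end{proof}

The next two lemmas are versions of comparison with cones and of the increasing slope estimate for infinity harmonic functions \cite{CEG,Crandall}. The underlying first integral $\frac14|Du|^4-F(u)$ is the analogue of the $P$-function of Crasta and Fragal\`a \cite{CF}. In both lemmas we assume that $\Psi$ is finite, that $D\subset\Omega$ is open, and that for some $\lambda_0>0$
\begin{equation}\label{eq:sub}
\Delta_\infty u\ge\lambda_0f(u)\qquad\text{in }D\cap\{u>0\}.
\end{equation}
We put
\[
v:=\Psi(u),\qquad S(x):=\limsup_{y\to x}\frac{v(y)-v(x)}{|y-x|}.
\]

\begin{lemma}[Non-degeneracy]\label{lem:lower}
If $z\in\Gamma(u)\cap D$, then $S(z)\ge\lambda_0^{1/4}$.
\end{lemma}

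\begin{proof}
For small $r\ge 0$ let $M(r)=\max_{|x-z|=r}u$. For $a>0$, the function $u-a|x-z|$ has no local maximum in $D\setminus\{z\}$. Indeed, where $u>0$ this would contradict \eqref{eq:sub}, and from a zero of $u$ the function increases when we move toward $z$. So the maximum of $M(r)-ar$ on a compact interval is attained at an endpoint. By continuity this is also true for $a=0$. As $M(0)=0$, it follows that $M$ is nondecreasing, and then that it is convex. Since $z\in\Gamma(u)$, both $M$ and $M'$ are positive for $r>0$.

At almost every $r$, $M$ has a second-order Taylor polynomial $T$. For $\eps>0$, the function $T(|x-z|)+\eps(|x-z|-r)^2$ touches $u$ from above at a maximum point on $\partial B_r(z)$. Hence $(M')^2M''\ge\lambda_0f(M)$ almost everywhere. Since $(M')^4$ is nondecreasing,
\[
M'(r)^4\ge\int_0^r4(M')^3M''\ge4\lambda_0F(M(r))
\]
for almost every $r$. Integration gives $\Psi(M(r))\ge\lambda_0^{1/4}r$.
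\end{proof}

\begin{lemma}[Propagation of slope]\label{lem:slope}
Let $\overline{B_r(x)}\subset D$ and $0<a<\min\{\lambda_0^{1/4},S(x)\}$. Then there is $y\in\partial B_r(x)$ with
\[
v(y)\ge v(x)+ar\qquad\text{and}\qquad S(y)\ge a .
\]
\end{lemma}

\begin{proof}
We first note that for $0<b<\lambda_0^{1/4}$ and any point $p$,
\begin{equation}\label{eq:cones}
v-b|\cdot-p|\quad\text{has no local maximum in }D\setminus\{p\}.
\end{equation}
Zeros of $u$ are excluded as in the previous proof. At a local maximum $x_0$ with $u(x_0)>0$, a function $\varphi=\Psi^{-1}(c+b|\cdot-p|)$ would touch $u$ from above. But $\Delta_\infty\varphi(x_0)=b^4f(u(x_0))$, contrary to \eqref{eq:sub}.

Let $y$ maximize $v-a|\cdot-x|$ over $\overline{B_r(x)}$. Since $S(x)>a$, we have $y\ne x$. By \eqref{eq:cones}, $y\in\partial B_r(x)$, and so $v(y)\ge v(x)+ar$.

Suppose $S(y)<a$, and choose $\max\{S(y),0\}<b'<b<a$. Choose $s\in(0,r)$ such that $\overline{B_s(y)}\subset D$ and $v\le v(y)+b's$ on $\partial B_s(y)$. Let $p$ be the point of the segment $[x,y]$ at distance $t$ from $y$, where $0<2bt<(b-b')s$. By the maximality of $y$ we have $v(p)\le v(y)-at$. The function $v-b|\cdot-p|$ equals $v(y)-bt$ at $y$. It is smaller at $p$. It is also smaller on $\partial B_s(y)$, where it is at most $v(y)+b's-b(s-t)$. Its maximum over $\overline{B_s(y)}$ therefore contradicts \eqref{eq:cones}.
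\end{proof}

\begin{theorem}[Nested almost tangent balls]\label{thm:chain}
Let $z\in\Gamma(u)$ and $\overline{B_{2R}(z)}\subset\Omega$. Put $r_k=2^{-k}R$ and $\eps_k=\frac12\sigma(2r_k)$. There are points $y_k$, $k\ge0$, such that
\[
|y_k-z|\le r_k,\qquad |y_k-y_{k+1}|\le r_{k+1},\qquad
\dist(y_k,\{u=0\})\ge(1-\eps_k)r_k .
\]
\end{theorem}

\begin{proof}
Take $f=g(z,\cdot)$. By (H2),
\begin{equation}\label{eq:frozen}
e^{-2\eps_k}f(u)\le\Delta_\infty u\le e^{2\eps_k}f(u)\qquad\text{in }B_{2r_k}(z)\cap\{u>0\}.
\end{equation}
Lemma~\ref{lem:upper} shows that $\Psi$ is finite and that
\begin{equation}\label{eq:upper}
v(y)\le e^{\eps_k/2}\dist(y,\{u=0\})\qquad\text{for }|y-z|\le r_k .
\end{equation}

Fix $N\ge2$. Since $\eps_k$ is nonincreasing, we can choose $a_0<a_1<\dots<a_N$ with
\[
(1-1/N)e^{-\eps_k/2}<a_k<e^{-\eps_k/2}.
\]
Lemmas~\ref{lem:lower} and~\ref{lem:slope}, with $D=B_{2r_N}(z)$, give $y_N\in\partial B_{r_N}(z)$ such that $v(y_N)\ge a_Nr_N$ and $S(y_N)\ge a_N$. Suppose that $y_{k+1}\in\overline{B_{r_{k+1}}(z)}$ satisfies $v(y_{k+1})\ge a_{k+1}r_{k+1}$ and $S(y_{k+1})\ge a_{k+1}$. Lemma~\ref{lem:slope}, with $D=B_{2r_k}(z)$ and $a=a_k$, gives $y_k\in\partial B_{r_{k+1}}(y_{k+1})$ such that $v(y_k)\ge a_kr_k$ and $S(y_k)\ge a_k$. This defines $y_N,\dots,y_0$.

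Let $N\to\infty$ along a diagonal subsequence. The limit points satisfy the first two inequalities of the theorem, and $v(y_k)\ge e^{-\eps_k/2}r_k$. By \eqref{eq:upper}, $\dist(y_k,\{u=0\})\ge e^{-\eps_k}r_k\ge(1-\eps_k)r_k$.
\end{proof}

\begin{remark}
For \eqref{eq:model}, the existence of an almost tangent ball at each separate scale was noted in \cite[Section~5]{CJ}. Together with Salli's theorem on strongly porous sets \cite{Salli}, it gives $\dim\Gamma(u)\le n-1$ for continuous $\lambda$. It cannot give finite measure, because for any positive $\sigma$ the product of $\R^{n-1}$ with a sufficiently thin Cantor set has the same property. The additional information in Theorem~\ref{thm:chain} is the inclusion $B_{r_{k+1}}(y_{k+1})\subset B_{r_k}(y_k)$.
\end{remark}

\section{Geometric estimates}

The measure estimates depend on the equation only through Theorem~\ref{thm:chain}. In this section $c$ and $C$ are positive constants depending only on $n$, unless stated otherwise.

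\begin{definition}[Accessible set]\label{def:accessible}
Let $R>0$, $r_k=2^{-k}R$, and let $(\eps_k)_{k\ge0}$ be a nonincreasing sequence in $[0,\frac1{8n}]$. A nonempty bounded set $A\subset\R^n$ is \emph{accessible} with parameters $R,(\eps_k)$ if for each $z\in A$ there are points $y_k(z)$ with
\[
|y_k(z)-z|\le r_k,\quad |y_k(z)-y_{k+1}(z)|\le r_{k+1},\quad \dist(y_k(z),A)\ge(1-\eps_k)r_k .
\]
\end{definition}

Nonempty subsets of an accessible set are accessible with the same parameters and the same points.

Let $A$ be accessible and let $G$ be a bounded open set of finite perimeter. Let $(\delta_k)$ be a finite or infinite nonincreasing sequence of positive numbers with $\eps_kr_k\le\delta_k\le r_k/(8n)$. Define
\begin{equation}\label{eq:Ek}
\begin{gathered}
\phi_k:=\dist\bigl(\cdot,\{y_k(z):z\in A\}\bigr),\qquad t_k:=r_k-2\delta_k,\\
E_k:=G\cap\bigcap_{j\le k}\{\phi_j\ge t_j\}.
\end{gathered}
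\end{equation}

\begin{lemma}[Perimeter across scales]\label{lem:scales}
We have
\begin{gather}
P(E_{k+1})\le\Bigl(1+16n\frac{\delta_k}{r_k}\Bigr)P(E_k),\label{eq:step}\\
P(E_k)\le\exp\Bigl(18n\sum_{j\le k}\frac{\delta_j}{r_j}\Bigr)\Bigl(P(G)+\frac nR|G|\Bigr).\label{eq:product}
\end{gather}
Moreover, if $z\in A$ and $B_{4\delta_k}(z)\subset G$, then
\begin{equation}\label{eq:lowerP}
B_{\delta_k}(z)\subset E_k\qquad\text{and}\qquad P(E_k;B_{4\delta_k}(z))\ge c\,\delta_k^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi_k\le\phi_{k+1}+r_{k+1}$, we have $\{\phi_{k+1}<t_{k+1}\}\subset\{\phi_k<r_k\}$. Lemma~\ref{lem:remove}(b), with $t=t_k\ge r_k/2$ and $s=2\delta_k$, therefore gives
\[
|E_k\cap\{\phi_{k+1}<t_{k+1}\}|\le4\delta_kP(E_k).
\]
Lemma~\ref{lem:remove}(a) and $t_{k+1}\ge r_k/4$ now give \eqref{eq:step}. Also $P(E_0)\le P(G)+\frac n{t_0}|G|$ and $R/t_0\le e^{4\delta_0/R}\le e^{2n\delta_0/R}$. This proves \eqref{eq:product}.

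For $z\in A$ and $j\le k$ we have $\phi_j(z)\ge r_j-\delta_j\ge t_j+\delta_k$. Hence $B_{\delta_k}(z)\subset E_k$. Let $p$ be the point of the segment $[z,y_k(z)]$ at distance $3\delta_k$ from $z$. The ball $B_{\delta_k}(p)$ lies in $B_{4\delta_k}(z)\cap B_{t_k}(y_k(z))$, so it does not meet $E_k$. The relative isoperimetric inequality gives \eqref{eq:lowerP}.
\end{proof}

\begin{lemma}[Covering estimate]\label{lem:cover}
For $0<\delta\le R$, an accessible set $A$ can be covered by at most
\[
C\delta^{1-n}\exp\Bigl(18n\sum_{k:\,r_k\ge\delta}\eps_k\Bigr)
\]
balls of radius $\delta$, where $C$ depends on $n$, $R$ and $\operatorname{diam}A$.
\end{lemma}

\begin{proof}
Let $N$ be the last index with $r_N\ge\delta$. Take $\delta_k=\max\{\eps_kr_k,\frac\delta{8n}\}$ for $k\le N$, and let $G$ be a ball of radius $R+\operatorname{diam}A$ centered on $A$. Then
\[
\sum_{k\le N}\frac{\delta_k}{r_k}\le\sum_{k\le N}\eps_k+\frac1{4n},\qquad \frac\delta{8n}\le\delta_N\le\frac\delta8 .
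\]
Take a maximal $8\delta_N$-separated subset of $A$. The balls of radius $\delta$ around its points cover $A$. By \eqref{eq:lowerP} it has at most $C\delta^{1-n}P(E_N)$ points. Apply \eqref{eq:product}.
\end{proof}

\begin{theorem}[Rectifiability and sharp measure bound]\label{thm:geometric}
Let $A$ be compact and accessible, with $\sum_k\eps_k<\infty$. Then $A$ is rectifiable, and for every bounded open $G\supset A$,
\[
\HH^{n-1}(A)\le\exp\Bigl(18n\sum_k\eps_k\Bigr)\Bigl(P(G)+\frac nR|G|\Bigr).
\]
\end{theorem}

\begin{proof}
We may assume $\eps_k>0$, by replacing $\eps_k$ with $\max\{\eps_k,\eta2^{-k}\}$ and letting $\eta\to0$ at the end. We always take $\delta_k=\eps_kr_k$ in \eqref{eq:Ek}. By Lemma~\ref{lem:cover}, $\HH^{n-1}(A)<\infty$.

\smallskip
\emph{Step 1: a purely unrectifiable set causes a loss of perimeter.}
Let $A'$ be any accessible set, with positive summable $\eps_k$, whose closure is purely unrectifiable and lies in a bounded open set $G$ of finite perimeter. Form the sets \eqref{eq:Ek} for $A'$ and put $E_\infty=\bigcap_kE_k$. We claim that
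\begin{equation}\label{eq:loss}
P(E_\infty)+c\,\HH^{n-1}(A')\le\liminf_{k\to\infty}P(E_k)\le\exp\Bigl(16n\sum_k\eps_k\Bigr)P(E_0).
\end{equation}
The second inequality follows from \eqref{eq:step}. In particular, $P(E_\infty)<\infty$. For $s>0$ let $O_s=\{\dist(\cdot,A')>s\}$. Applying \eqref{eq:lowerP} at the points of a maximal $8\delta_k$-separated subset of $A'$, we get
\[
\liminf_{k\to\infty}P(E_k;\R^n\setminus O_s)\ge c\,\HH^{n-1}(A').
\]
By lower semicontinuity, $\liminf_kP(E_k;O_s)\ge P(E_\infty;O_s)$. As $s\to0$, the right-hand side tends to $P(E_\infty;\R^n\setminus\overline{A'})$, which equals $P(E_\infty)$ by De Giorgi's theorem. This proves \eqref{eq:loss}.

\smallskip
\emph{Step 2: rectifiability.}
Suppose $A$ is not rectifiable. Passing to a compact subset, we may assume that $A$ is purely unrectifiable and $\HH^{n-1}(A)>0$; see \cite[Theorem~15.6]{Mattila}. By Lemma~\ref{lem:cover}, the points $y_l(z)$, $z\in A$, are covered by $O(r_l^{1-n})$ balls of radius $r_l/4$. Hence there are $c_0>0$ and points $p_l$ such that for every $l$ the set
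\[
A_l:=\bigl\{(z-p_l)/r_l:\ z\in A,\ |y_l(z)-p_l|<r_l/4\bigr\}\subset B_{5/4}
\]
has outer measure $\HH^{n-1}(A_l)\ge c_0$. This set is accessible with parameters $1,(\eps_{l+k})_k$, and its points $y_0(\cdot)$ lie in $B_{1/4}$. Let $\phi^l_k$, $E_k^l$ and $E^l_\infty$ be the corresponding functions and sets, with $G=B_3$. By \eqref{eq:loss},
\begin{equation}\label{eq:loss2}
P(E^l_\infty)+c\,c_0\le(1+o(1))P(E_0^l)\qquad\text{as }l\to\infty .
\end{equation}

Along a subsequence, $\phi_0^l$ converges uniformly to $\phi=\dist(\cdot,Y)$ for some compact $Y\subset\overline{B_{1/4}}$. Put $W=\{\phi<1\}$ and $E=B_3\setminus W$; these sets have finite perimeter by Lemma~\ref{lem:remove}(a). Since $\phi_k^l\ge\phi^l_0-1+2^{-k}$, we have
\[
B_3\cap\{\phi_0^l\ge1\}\subset E_\infty^l\subset E_0^l=B_3\cap\{\phi_0^l\ge1-2\eps_l\}.
\]
So $E_\infty^l$ and $E_0^l$ both converge to $E$ in $L^1$, and $\liminf_lP(E_\infty^l)\ge P(E)$.

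Let $0<s<1$. On the dilated set $sW$ we have $\phi\le s+\frac{1-s}4<1$. Hence $sW\subset W$, and $sW\subset\{\phi_0^l<1-2\eps_l\}$ for large $l$. Apply Lemma~\ref{lem:remove}(a) to $B_3\setminus sW$, whose perimeter is $P(B_3)+s^{n-1}P(W)\le P(E)$. This gives
\[
\limsup_{l\to\infty}P(E_0^l)\le P(E)+n(1-s^n)|W|.
\]
Letting $s\to1$, we obtain a contradiction with \eqref{eq:loss2}.

\smallskip
\emph{Step 3: the measure bound.}
Return to the sets $A$ and $G$ of the theorem, with $P(G)<\infty$. By \eqref{eq:product}, it suffices to show that $\HH^{n-1}(A)\le\liminf_kP(E_k)$. Fix $\eta\in(0,1)$. Since $A$ is rectifiable, it contains finitely many disjoint compact sets $Z_i$ with $\sum_i\HH^{n-1}(Z_i)\ge\HH^{n-1}(A)-\eta$, each lying in the graph of a $C^1$ function over a hyperplane with gradient bounded by $\eta$. Choose disjoint open sets $O_i$ with $Z_i\subset O_i\subset G$.

Fix $i$ and let $\pi$ be the orthogonal projection onto the corresponding hyperplane. Let $z\in Z_i$ be such that $\pi z$ is a density point of $\pi(Z_i)$. Every vector $\xi$ tangent to the graph at $z$ is a limit of points of $(Z_i-z)/r_k$. So every limit point $\nu$ of $(y_k(z)-z)/r_k$ satisfies $|\nu|\le1$ and $|\nu-\xi|\ge1$ for all such $\xi$. Thus $\nu$ is a unit normal to the graph, and $|\pi\nu|\le\eta$.

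Since $t_k/r_k\to1$, for all large $k$ the line $\pi^{-1}(\pi z)$ meets the ball $B_{t_k}(y_k(z))$, which is disjoint from $E_k$. It also meets $B_{\delta_k}(z)\subset E_k$. Both balls lie in $B_{2r_k}(z)\subset O_i$. Hence the essential variation of $\chi_{E_k}$ on the part of this line in $O_i$ is at least $1$ for all large $k$. By slicing and Fatou's lemma,
\[
\liminf_{k\to\infty}P(E_k;O_i)\ge\HH^{n-1}(\pi(Z_i))\ge(1+\eta^2)^{-1/2}\HH^{n-1}(Z_i).
\]
Sum over $i$ and let $\eta\to0$.
\end{proof}

We can now return to the free boundary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Gamma=\Gamma(u)$. Suppose $\sigma(2R)\le\frac1{4n}$. By Theorem~\ref{thm:chain}, each nonempty compact $A\subset\Gamma$ with $\dist(A,\partial\Omega)>2R$ is accessible with $\eps_k=\frac12\sigma(2r_k)$. Since $9/\log2<13$,
\begin{equation}\label{eq:sum}
18n\,\eps_k\le13n\int_{2r_k}^{4r_k}\frac{\sigma(t)}t\,dt .
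\end{equation}
For $z\in\Gamma$ with $\dist(z,\partial\Omega)>2R$, put $\nu_k(z)=(y_k(z)-z)/r_k$. Expanding $|x-y_k(z)|^2\ge(1-2\eps_k)r_k^2$, we obtain for all $x\in\Gamma$
\begin{equation}\label{eq:tangent}
1-\eps_k\le|\nu_k(z)|\le1,\qquad
(x-z)\cdot\nu_k(z)\le\eps_kr_k+\frac{|x-z|^2}{2r_k}.
\end{equation}

\smallskip
(i) Condition \eqref{eq:dini} implies $\sigma(0^+)=0$. Theorem~\ref{thm:geometric} and \eqref{eq:sum}, applied to compact subsets of $\Gamma$, give rectifiability. They also give \eqref{eq:perimeter} when $\sigma(2R)\le\frac1{4n}$. Otherwise let $R'=2^{-j}R$, where $j$ is the least integer with $\sigma(2R')\le\frac1{4n}$. Then $\sigma>\frac1{4n}$ on $[4R',4R]$, so that $R/R'\le e^{4n(I(4R)-I(4R'))}$. Hence \eqref{eq:perimeter} for $R'$ implies \eqref{eq:perimeter} for $R$.

Now let $z\in\Gamma$, $r\le R<\frac13\dist(z,\partial\Omega)$ and $\sigma(2R)\le\frac1{4n}$. By \eqref{eq:tangent} with $k=0$, the set $\Gamma\cap B_r(z)$ is contained in
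\[
G=B_r(z)\cap\Bigl\{x:(x-z)\cdot\frac{\nu_0(z)}{|\nu_0(z)|}<\vartheta r\Bigr\},
\qquad \vartheta:=\frac rR+\sigma(2R)\frac Rr .
\]
We have $P(G)\le(K_n+C\vartheta)r^{n-1}$, so \eqref{eq:perimeter} gives
\begin{equation}\label{eq:ball}
\HH^{n-1}(\Gamma\cap B_r(z))\le e^{13nI(4R)}\Bigl(K_n+C\frac rR+C\sigma(2R)\frac Rr\Bigr)r^{n-1}.
\end{equation}
To finish, take $R=Lr$, first with $L=L(n,\eta)$ large and then with $r$ small.

\smallskip
(ii) We work near the point $0\in\Gamma$, with $R$ small and fixed. By \eqref{eq:sqrtdini}, $\sum_k\sqrt{\eps_k}<\infty$. The vector $\nu_k$ is the average of $\nu_{k+1}$ and $(y_k-y_{k+1})/r_{k+1}$, both of length at most $1$. The parallelogram identity gives
\[
|\nu_{k+1}-\nu_k|^2\le1-|\nu_k|^2\le2\eps_k .
\]
So $\nu_k(z)$ converges to a unit vector $\nu(z)$, uniformly in $z$. Given $\eta>0$, use \eqref{eq:tangent} with $k$ such that $|x-z|\le\eta r_k<2|x-z|$. We find $\rho(\eta)>0$ such that
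\begin{equation}\label{eq:cone}
(x-z)\cdot\nu(z)\le\eta|x-z|\qquad\text{for all }x,z\in\Gamma\cap B_{\rho(\eta)} .
\end{equation}

As in \cite{CJ}, we sort the points by direction. Let $e_0,\dots,e_n$ be the vertices of a regular simplex inscribed in the unit sphere. Its inradius is $1/n$, so the sets
\[
\Gamma_i=\{z\in\Gamma\cap B_{\rho(1/(2n))}:\nu(z)\cdot e_i\ge1/n\}
\]
cover $\Gamma\cap B_{\rho(1/(2n))}$. Let $x\ne z$ belong to $\Gamma_i$ and let $e=(x-z)/|x-z|$. By \eqref{eq:cone}, $(e_i-e)\cdot\nu(z)\ge\frac1{2n}$ and $(e_i+e)\cdot\nu(x)\ge\frac1{2n}$. Hence $|e\cdot e_i|\le1-\frac1{8n^2}$, and $\Gamma_i$ is a graph over a subset of $e_i^\perp$ with Lipschitz constant at most $\sqrt8\,n<3n$.

For the density bound, define
\[
\mathcal N=\bigcap_{\rho>0}\overline{\nu(\Gamma\cap B_\rho)},\qquad
q(x)=\max_{\xi\in\mathcal N}\xi\cdot x,\qquad T=\{q\le0\}.
\]
Here $\mathcal N$ is a nonempty compact set of unit vectors, and $T$ is a closed convex cone with $\partial T=\{q=0\}$. Let $x\in\Gamma\cap B_{\rho(\eta)}$. Letting $z\to0$ in \eqref{eq:cone} gives $q(x)\le\eta|x|$. On the other hand, $x\cdot\nu(x)\ge-\eta|x|$ by \eqref{eq:cone}, and $\dist(\nu(x),\mathcal N)\to0$ as $x\to0$. Therefore $q(x)=o(|x|)$ on $\Gamma$. It follows that if $G$ is any open neighborhood of $Z:=\partial T\cap\overline{B_1}$, then $\Gamma\cap B_r\subset rG$ for small $r$.

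We have $\HH^{n-1}(Z)\le\omega_{n-1}$. Indeed, if $T$ has empty interior, it lies in a hyperplane. Otherwise $T\cap\partial B_1$ is a convex subset of a hemisphere, and by the spherical Crofton formula its boundary has no more $\HH^{n-2}$-measure than the equator. The closed set $Z$ is a Lipschitz image of a bounded subset of $\R^{n-1}$, so
\[
\lim_{s\to0^+}\frac{|\{\dist(\cdot,Z)<s\}|}{2s}=\HH^{n-1}(Z)
\]
by \cite[Theorem~3.2.39]{Federer}. By the coarea formula, for each $\eta>0$ some set $G=\{\dist(\cdot,Z)<s\}$ has $P(G)\le2\omega_{n-1}+\eta$. Applying \eqref{eq:perimeter} to $rG$, we get
\[
\limsup_{r\to0^+}r^{1-n}\HH^{n-1}(\Gamma\cap B_r)\le e^{13nI(4R)}(2\omega_{n-1}+\eta).
\]
Let $\eta\to0$ and $R\to0$.

\smallskip
(iii) There is nothing to prove if $\sigma(0^+)\ge\frac1{4n}$. Otherwise take $R$ small. By Lemma~\ref{lem:cover} and \eqref{eq:sum}, a compact subset of $\Gamma$ is covered by $\delta^{1-n-13n\sigma(0^+)-o(1)}$ balls of radius $\delta$ as $\delta\to0$.
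\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
The first estimate is \eqref{eq:ball} with $\sigma\equiv0$ and $R=\frac14\dist(z,\partial\Omega)$, or with $R\to\infty$ if $\Omega=\R^n$. The bound $2\omega_{n-1}$ is Theorem~\ref{thm:main}(ii). It remains to give examples. Let
\begin{equation}\label{eq:tau}
\beta=\frac4{3-m},\qquad \tau^{3-m}\beta^3(\beta-1)=\lambda,
\end{equation}
so that $H(t)=\tau t^\beta$ solves $(H')^2H''=\lambda H^m$.

Let $Z$ be compact and convex, and let $u=\tau\dist(\cdot,Z)^\beta\in C^1(\R^n)$. If a test function $\varphi$ touches $u$ at $x$, then $D\varphi(x)=Du(x)$. For $x\in Z$ this vector is zero. For $x\notin Z$ it points along the ray from the nearest point of $Z$ through $x$, and on this ray $u$ coincides with $H$. Restricting $\varphi$ to the ray gives the required viscosity inequality. So $u$ solves \eqref{eq:model} in $\R^n$, and $\Gamma(u)=\partial Z$. For $Z=\overline{B_1}\cap\{x_n\le0\}$ and $r>1$ we have $\Theta_u(0,r)=K_nr^{1-n}$, which tends to $K_n$ as $r\to1$.

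Finally, let $|e|=1$. The function
\[
u(x)=\tau(1-|x-e|)_+^\beta+\tau(1-|x+e|)_+^\beta
\]
is $C^1$ in $B_{1/2}$ and is a classical solution where it is positive. Hence it solves \eqref{eq:model} in $B_{1/2}$. Its free boundary consists of parts of two spheres tangent at $0$, so $\Theta_u(0,r)\to2\omega_{n-1}$.
\end{proof}

\section{Sharpness of the Dini conditions}

We construct the example of Theorem~\ref{thm:sharp} in the plane. The free boundary is a flat snowflake (compare \cite{DavidToro}), obtained by adding corrugations of slope $\alpha_k$ at the $k$-th scale. The main point is that the distance functions of consecutive curves can be glued with an error of order only $\alpha_k^2$ in the equation.

Replacing $\sigma$ by $\min\{\sigma,1\}$, we assume $\sigma\le1$. By concavity, $\sigma(t)/t$ is nonincreasing. Fix $\zeta\in C_c^\infty((0,1))$ with $\zeta'(\frac12)>0$ and $|\zeta^{(j)}|\le\frac1{100}$ for $0\le j\le3$. Fix $Q\ge1000$, large in terms of $\zeta$, and put $\ell_k=Q^{-k}$. For a number $\theta\in(0,1]$ to be chosen and $k\ge1$, set
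\[
\alpha_k:=
\begin{cases}
\theta\sqrt{\sigma(\ell_k^4)}&\text{if this number is at least }\ell_k,\\
0&\text{otherwise.}
\end{cases}
\]
Since $\sum\ell_k<\infty$, we have $\sum\alpha_k^2=\infty$ if \eqref{eq:dini} fails, and $\sum\alpha_k=\infty$ if \eqref{eq:sqrtdini} fails. In this section $c$ and $C$ may depend on $\zeta$, $Q$ and $m$, but not on $k$, $\theta$ or $\sigma$.

We define smooth closed curves $\Sigma_k$, with arclength parametrizations $\gamma_k$, such that
\begin{equation}\label{eq:curves}
|\gamma_k''|\le\ell_k^{-1},\qquad|\gamma_k'''|\le\ell_k^{-3},\qquad
|\gamma_k(s)-\gamma_k(t)|\ge\tfrac12\min\{|s-t|,\ell_k\},
\end{equation}
where $|s-t|$ is the distance along the closed curve. Let $\Sigma_0$ be the unit circle. If $\alpha_k=0$, put $\widetilde\gamma=\gamma_{k-1}$. Otherwise divide $\Sigma_{k-1}$ into blocks $[s_i,s_i+\rho]$ of equal length $\rho\in[\alpha_k\ell_k,2\alpha_k\ell_k]$, and on each block put
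\[
\widetilde\gamma(s)=\gamma_{k-1}(s)+\alpha_k\rho\,\zeta\Bigl(\frac{s-s_i}\rho\Bigr)\mathbf n(s_i),
\]
where $\mathbf n$ is $\gamma_{k-1}'$ rotated by $\pi/2$. Let $\Sigma_k$ be the curve traced by $\widetilde\gamma$. We call $\widetilde\gamma(s)$ the \emph{image} of $\gamma_{k-1}(s)$.

To verify \eqref{eq:curves} by induction, note that $\alpha_k=0$ or $\ell_k\le\alpha_k\le1$, so that
\begin{equation}\label{eq:perturb}
|\widetilde\gamma-\gamma_{k-1}|\le\frac{\alpha_k^2\ell_k}{50},\quad
|\widetilde\gamma'-\gamma_{k-1}'|\le\frac{\alpha_k}{100},\quad
|\widetilde\gamma''|\le\frac{\ell_k^{-1}}{50},\quad
|\widetilde\gamma'''|\le\frac{\ell_k^{-3}}{50}.
\end{equation}
The curvature of $\Sigma_k$ is at most $|\widetilde\gamma''|/|\widetilde\gamma'|^2\le\ell_k^{-1}/40$ in absolute value. Its arclength derivative is bounded by $|\widetilde\gamma'''|/|\widetilde\gamma'|^3+3|\widetilde\gamma''|^2/|\widetilde\gamma'|^4\le\ell_k^{-3}/40$. This gives the first two inequalities, and Taylor's formula gives the third for $|s-t|\le\ell_k$. If $|s-t|>\ell_k$, the two preimages are at distance $b\ge0.99\,\ell_k$ along $\Sigma_{k-1}$. Their Euclidean distance is at least $0.9\,\ell_k$, by Taylor's formula if $b\le2\ell_k$ and by the induction hypothesis otherwise. Each of them moves by at most $\ell_k/50$, and \eqref{eq:curves} follows.

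By \eqref{eq:curves}, $\Sigma_k$ is a simple curve, and for $p,p'\in\Sigma_k$ the component of $p'-p$ normal to $\Sigma_k$ at $p$ is at most $2|p'-p|^2/\ell_k$. So the two open discs of radius $\ell_k/4$ tangent to $\Sigma_k$ at any point do not meet $\Sigma_k$. Let $d_k$ be the signed distance to $\Sigma_k$, positive outside. It is smooth in $\{|d_k|<\ell_k/4\}$, and there
\begin{equation}\label{eq:dk}
|Dd_k|=1,\quad D^2d_k\,Dd_k=0,\quad|D^2d_k|\le C\ell_k^{-1},\quad|D^3d_k|\le C\ell_k^{-3}.
\end{equation}
Moreover,
\begin{equation}\label{eq:close}
|d_k-d_{k-1}|\le\alpha_k^2\ell_k/50\qquad\text{in }\R^2.
\end{equation}
This is clear from \eqref{eq:perturb} where $d_kd_{k-1}\ge0$. At any other point the winding numbers of the two curves differ, so the point lies on a segment $[\gamma_{k-1}(s),\widetilde\gamma(s)]$, and \eqref{eq:close} holds again.

The curves $\Sigma_k$ converge to a compact connected set $\Sigma$. The functions $d_k$ converge to a function $d$ with $|d|=\dist(\cdot,\Sigma)$ and $|d-d_k|\le\ell_{k+1}/49$. Put $U=\{d>0\}$. Then $\partial U=\Sigma$, because every point of $\Sigma$ is within $\ell_k$ of a point where $d_k=\ell_k/8$.

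\begin{lemma}[A solution with free boundary $\Sigma$]\label{lem:example}
If $\theta=\theta(m)$ is small, there exist $\lambda:\R^2\to[\frac12,2]$ such that $g=\lambda(x)t^m$ satisfies {\rm(H2)}, and a solution $u$ of \eqref{eq:main} with $\{u>0\}=U$. Moreover, $u$ is smooth in $U$ and is differentiable with zero gradient at its zeros.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac1{20}]$ and to $0$ on $[\frac1{10},\infty)$. In $U$ define
\[
v=d_0+\sum_{j\ge1}\chi_j\,(d_j-d_{j-1}),\qquad\chi_j:=\chi(d_{j-1}/\ell_j).
\]
For $x\in U$, let $k\ge0$ be the first index with $d_k(x)>\ell_{k+1}/10$. By \eqref{eq:close}, near $x$ we have $\chi_j=0$ for $j>k$ and $\chi_j=1$ for $j<k$. If $k=0$, then $v=d_0$ near $x$. If $k\ge1$, then $d_{k-1}(x)\le\ell_k/10$, and near $x$
\[
v=d_{k-1}+\chi_kw,\qquad w:=d_k-d_{k-1}.
\]
In this case $|d_{k-1}(x)|$ and $|d_k(x)|$ are at most $\ell_k/8$. The value $v(x)$ lies between $d_{k-1}(x)$ and $d_k(x)$, and equals $d_k(x)$ unless $d_{k-1}(x)>\ell_k/20$. Hence both $v(x)$ and $d(x)$ lie in $[c\ell_k,\ell_k]$.

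Suppose that $k\ge1$ and $\alpha_k>0$. In $B_{\ell_k/10}(x)$ we have $|w|\le\alpha_k^2\ell_k$ and $|D^2w|\le C/\ell_k$. Taylor's formula with step $\alpha_k\ell_k/20$ gives $|Dw(x)|\le C\alpha_k$. Since $Dd_k$ and $Dd_{k-1}$ are unit vectors,
\[
Dw\cdot Dd_{k-1}=-\tfrac12|Dw|^2 .
\]
From $Dv=Dd_{k-1}+\chi_kDw+wD\chi_k$ we now obtain, at $x$,
\[
|Dv-Dd_{k-1}|+|Dv-Dd_k|\le C\alpha_k,\qquad
\bigl||Dv|^2-1\bigr|+|Dw\cdot Dv|\le C\alpha_k^2 .
\]
Also,
\[
D^2v=(1-\chi_k)D^2d_{k-1}+\chi_kD^2d_k+Dw\otimes D\chi_k+D\chi_k\otimes Dw+wD^2\chi_k .
\]
For $j\in\{k-1,k\}$, \eqref{eq:dk} gives
\[
|\langle D^2d_j\,Dv,Dv\rangle|=|\langle D^2d_j(Dv-Dd_j),Dv-Dd_j\rangle|\le C\alpha_k^2/\ell_k .
\]
The other terms of $D^2v$ also contribute at most $C\alpha_k^2/\ell_k$ to $\Delta_\infty v$. Together with \eqref{eq:dk}, this shows that at $x$
\begin{equation}\label{eq:vbounds}
\bigl||Dv|^4-1\bigr|+|v\Delta_\infty v|\le C\alpha_k^2,\qquad|D^2v|\le C\ell_k^{-1},\qquad|D^3v|\le C\ell_k^{-3}.
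\end{equation}

Let $\beta>1$ and $\tau$ be given by \eqref{eq:tau} with right-hand side $1$. In $U$ define
\[
u=\tau v^\beta,\qquad\lambda=|Dv|^4+\frac{v\Delta_\infty v}{\beta-1},
\]
and put $u=0$ and $\lambda=1$ outside $U$. A direct computation gives $\Delta_\infty u=\lambda u^m$ in $U$. Since $u\le Cd^\beta$ in $U$, the function $u$ is differentiable with zero gradient at its zeros.

If $k=0$ or $\alpha_k=0$, then $v$ is a smooth signed distance near $x$, and $\lambda=1$ there. Otherwise $\alpha_k\ge\ell_k$, and \eqref{eq:vbounds} gives $|\lambda-1|\le C\alpha_k^2$ and $|D\lambda|\le C\ell_k^{-2}\le C\alpha_k^2\ell_k^{-4}$ at $x$. Setting $\varrho=\min\{d,\frac12\}^4$, we have in all cases
\begin{equation}\label{eq:lambda}
|\lambda-1|\le C\theta^2\sigma(\varrho),\qquad|D\lambda|\le C\theta^2\frac{\sigma(\varrho)}\varrho\qquad\text{in }U.
\end{equation}
Let $x\in U$, $d(y)\le d(x)$ and $t=|x-y|>0$. If $t\ge\varrho(x)$, the first bound gives $|\lambda(x)-\lambda(y)|\le C\theta^2\sigma(t)$. If $t<\varrho(x)$, then $t\le d(x)/8$, so the segment $[x,y]$ lies in $U$ and $\varrho\ge\varrho(x)/2>t/2$ on it. The second bound then gives the same estimate. For small $\theta$ we conclude that $|\lambda-1|\le\frac12$ and $|\log\lambda(x)-\log\lambda(y)|\le\sigma(|x-y|)$ for all $x\ne y$.
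\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Extend $u$ and $\lambda$ to $\R^n$ as functions of the first two variables. Then $u$ solves \eqref{eq:main}, it solves \eqref{eq:model} if $m>0$, and $\Gamma(u)=\Sigma\times\R^{n-2}$. For any cube $D\subset\R^{n-2}$ there is $c_D>0$ with $\HH^{s+n-2}(E\times D)\ge c_D\HH^s(E)$ for $E\subset\R^2$ and $1\le s\le2$; see \cite[Theorem~7.7]{Mattila}. So it suffices to prove (i) and (iii) for $n=2$.

We first estimate lengths. On a block of the $k$-th step, $|\gamma_{k-1}'(s)\cdot\mathbf n(s_i)|\le2\alpha_k/Q$. Hence
\[
|\widetilde\gamma'|^2\ge1+\alpha_k^2\bigl((\zeta')^2-Q^{-1}\bigr),\qquad
|\widetilde\gamma'|\ge1+\alpha_k^2\bigl(\tfrac13(\zeta')^2-Q^{-1}\bigr).
\]
As $Q$ is large, the length of each block is multiplied by at least $1+c\alpha_k^2$. Let $J\subset\Sigma_k$ be a closed arc of length $\ell_k$, and let $L_j$ be the length of its iterated image in $\Sigma_j$, $j\ge k$. Discarding at most two incomplete blocks, we get $L_j\ge(1+c\alpha_j^2)(L_{j-1}-4\ell_j)$. Therefore
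\[
L_j\ge\Pi_{k,j}\Bigl(\ell_k-4\sum_{i>k}\ell_i\Bigr)\ge\frac{\ell_k}2\Pi_{k,j},
\qquad\Pi_{k,j}:=\prod_{i=k+1}^j(1+c\alpha_i^2).
\]
So the image of $J$ in $\Sigma_j$ contains
\[
N_{k,j}:=\Bigl\lfloor\frac{\ell_k\Pi_{k,j}}{4\ell_j}\Bigr\rfloor
\]
closed arcs of length $\ell_j$ whose mutual distances along $\Sigma_j$ are at least $\ell_j$. By \eqref{eq:curves} and \eqref{eq:perturb}, their limit images in $\Sigma$ have diameter at most $2\ell_j$ and mutual distances at least $2\ell_j/5$. Given $B$, choose $k$ large and $J$ so that the $\ell_k$-neighborhood of $J$ lies in $B$.

\smallskip
(i) Choose a point in each of these limit images. The discs of radius $\ell_j/5$ around these points are disjoint and lie in $B$. Since $\Sigma$ is connected, it has measure at least $\ell_j/5$ in each disc. Hence $\HH^1(\Sigma\cap B)\ge N_{k,j}\ell_j/5$, which tends to infinity with $j$ if $\sum\alpha_i^2=\infty$.

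\smallskip
(iii) The case $\sigma(0^+)=0$ follows from connectedness. Otherwise, for $k$ large, $\alpha_i^2\ge\theta^2\sigma(0^+)$ for all $i>k$. Fix a large integer $h$ and repeat the selection of arcs at the levels $k+h,k+2h,\dots$. This produces a Cantor subset of $\Sigma\cap B$ with scale ratio $Q^{-h}$, in which each piece has
\[
N=\bigl\lfloor\tfrac14Q^h(1+c\theta^2\sigma(0^+))^h\bigr\rfloor
\]
children, separated as above. By the mass distribution principle, its Hausdorff dimension is at least $\log N/(h\log Q)$. Let $h\to\infty$.

\smallskip
(ii) By (iii) we may assume $\sigma(0^+)=0$. Then $\alpha_j\to0$ and $\sum\alpha_j=\infty$. Start from any $k$ and any $p_k\in\Sigma_k$. For $j>k$, put $p_j=p_{j-1}$ if $\alpha_j=0$. Otherwise let $p_j=\widetilde\gamma(s^*)$, where $s^*$ is the midpoint of a block containing $p_{j-1}$. All the points $p_j$ lie within $\ell_k$ of $p_k$. We have
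\[
\widetilde\gamma'(s^*)=\gamma_{j-1}'(s^*)+\alpha_j\zeta'(\tfrac12)\mathbf n(s_i),
\]
and $\gamma_{j-1}'$ turns by at most $2\alpha_j/Q$ along the block. As $Q$ is large, the tangent to $\Sigma_j$ at $p_j$ is obtained from the tangent to $\Sigma_{j-1}$ at $p_{j-1}$ by a positive rotation through an angle between $c\alpha_j$ and $\alpha_j$. Consequently every unit vector is a limit point of these tangents.

For small $\eta>0$, the chord of the arc of $\Sigma_j$ of length $\eta\ell_j$ starting at $p_j$ makes an angle at most $\eta$ with the tangent at $p_j$. By \eqref{eq:perturb}, its endpoints are within $o(\ell_j)$ of $\Sigma$. It follows that the directions of the chords of any nonempty relatively open subset of $\Sigma$ are dense in the circle. Hence the directions of the chords of any nonempty relatively open subset of $\Sigma\times\R^{n-2}$ are dense in the sphere.

Suppose that countably many Lipschitz graphs cover $\Gamma(u)\cap B$. We may assume that they are closed. By Baire's theorem, one of them contains a nonempty relatively open subset of $\Gamma(u)$. This is impossible, since the chords of a Lipschitz graph avoid an open cone of directions.
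\end{proof}

\section{Final comments and possible generalizations}

Condition (H2) was used only to obtain \eqref{eq:frozen}. Theorem~\ref{thm:main} therefore holds for any right-hand side $g(x,u,Du)$ such that, for each free boundary point $z$, there is a function $f_z$ as in Section~3 with
\[
e^{-\sigma(r)}f_z(u)\le\Delta_\infty u\le e^{\sigma(r)}f_z(u)
\qquad\text{in }B_r(z)\cap\{u>0\},\quad r>0 .
\]

Estimate \eqref{eq:perimeter} is scale invariant, so it also applies to the H\'enon-type weights of \cite{BDNS,CJH}. Let $g=|x|^\alpha f(t)$ in $B_1\setminus\{0\}$, with $\alpha\in\R$, and let $\rho\le\frac12$. In the annulus $\{\rho/4<|x|<2\rho\}$, condition (H2) holds with $\sigma(t)=4|\alpha|t/\rho$. Apply \eqref{eq:perimeter} with $G=\{\rho/3<|x|<\rho\}$ and $R=\rho/30$, and sum over $\rho=2^{-j}r$. This gives
\[
\HH^{n-1}\bigl(\Gamma(u)\cap B_r\bigr)\le C(n,\alpha)\,r^{n-1}\qquad\text{for }0<r\le\tfrac12 ,
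\]
so the measure stays finite at the point where the weight degenerates.

Two questions about constants remain open. We do not know whether the pointwise bound $2\omega_{n-1}$ holds under \eqref{eq:dini} alone; in that range Theorem~\ref{thm:main} gives $K_n$. Also, when $r$ is a fixed fraction of $\dist(z,\partial\Omega)$, Theorem~\ref{thm:constants} determines the best constant in \eqref{eq:CJ} only up to an error proportional to that fraction.

\section*{Statement on the use of AI}

This manuscript, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{ALT}
D.~J. Ara\'ujo, R.~Leit\~ao, and E.~V. Teixeira, \emph{Infinity Laplacian equation with strong absorptions}, J. Funct. Anal. \textbf{270} (2016), 2249--2267.

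\bibitem{AS}
D.~J. Ara\'ujo and G.~S. S\'a, \emph{Infinity Laplacian equations with singular absorptions}, arXiv:2101.05882.

\bibitem{BGT}
E.~Barozzi, E.~Gonzalez, and I.~Tamanini, \emph{The mean curvature of a set of finite perimeter}, Proc. Amer. Math. Soc. \textbf{99} (1987), 313--316.

\bibitem{BDNS}
E.~C. Bezerra J\'unior, J.~V. da Silva, T.~M. Nascimento, and G.~S. S\'a, \emph{Improved regularity estimates for Hardy--H\'enon-type equations driven by the $\infty$-Laplacian}, arXiv:2410.19970.

\bibitem{Blank}
I.~Blank, \emph{Sharp results for the regularity and stability of the free boundary in the obstacle problem}, Indiana Univ. Math. J. \textbf{50} (2001), 1077--1112.

\bibitem{CJH}
Y.~Chen and F.~Jiang, \emph{Degeneracy set comparison principle and free boundary estimates for H\'enon-type infinity Laplace equations}, arXiv:2609.02612.

\bibitem{CJ}
Y.~Chen and F.~Jiang, \emph{$(n-1)$-dimensional Hausdorff measure estimates for free boundaries of infinity Laplace equations}, arXiv:2611.31013.

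\bibitem{Crandall}
M.~G. Crandall, \emph{A visit with the $\infty$-Laplace equation}, Calculus of variations and nonlinear partial differential equations, Lecture Notes in Math., vol. 1927, Springer, 2008, pp.~75--122.

\bibitem{CEG}
M.~G. Crandall, L.~C. Evans, and R.~F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 123--139.

\bibitem{CF}
G.~Crasta and I.~Fragal\`a, \emph{On the Dirichlet and Serrin problems for the inhomogeneous infinity Laplacian in convex domains: regularity and geometric results}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 1577--1607.

\bibitem{DavidToro}
G.~David and T.~Toro, \emph{Reifenberg flat metric spaces, snowballs, and embeddings}, Math. Ann. \textbf{315} (1999), 641--710.

\bibitem{DT}
N.~M.~L. Diehl and R.~Teymurazyan, \emph{Reaction-diffusion equations for the infinity Laplacian}, arXiv:2005.01551.

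\bibitem{Federer}
H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Jones}
P.~W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. \textbf{102} (1990), 1--15.

\bibitem{Mattila}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Mennucci}
A.~C.~G. Mennucci, \emph{On perimeters and volumes of fattened sets}, Int. J. Math. Math. Sci. (2019).

\bibitem{RTU}
J.~D. Rossi, E.~V. Teixeira, and J.~M. Urbano, \emph{Optimal regularity at the free boundary for the infinity obstacle problem}, Interfaces Free Bound. \textbf{17} (2015), 381--398.

\bibitem{Salli}
A.~Salli, \emph{On the Minkowski dimension of strongly porous fractal sets in $\R^n$}, Proc. London Math. Soc. (3) \textbf{62} (1991), 353--372.

\end{thebibliography}

\end{document}
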